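# Scalable stabilization and switching of soliton sequences over unlimited distances in broadband nonlinear optical waveguides

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $N$ colliding soliton sequences in a single waveguide with broadband delayed Raman response, narrowband Ginzburg-Landau gain-loss, and guiding filters. We prove that the full system of coupled nonlinear Schrödinger equations supports stable periodic transmission over unlimited distances for every $N$, provided the collisions are sufficiently fast. Any subset of the sequences can be switched on or off, infinitely many times, without accumulation of errors. The gain-loss coefficients that shape the pulses, the tolerance to initial errors, the relaxation rate, and the switching distance are independent of $N$ and of the Raman crosstalk strength. In particular, the known requirement that the quintic loss grow like $N^2$ times the crosstalk coefficient is removed. The proof rests on showing that the energy of a Ginzburg-Landau soliton responds passively to gain modulation at all frequencies, including those of its radiation modes.

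## I. Introduction

In wavelength-division multiplexing, many pulse sequences share one waveguide and collide repeatedly [1,2]. Delayed Raman response transfers energy in each collision, and the collisions also emit radiation. A useful control method must counter both effects as the number of sequences $N$ and the distance increase.

Nguyen and Peleg described the Raman-induced amplitude dynamics by a predator-prey model [3]. Peleg, Nguyen, and Huynh added narrowband Ginzburg-Landau (GL) gain-loss and used the model to design stabilization and switching setups for general $N$ [4]. To suppress radiation they required net linear loss in every channel, which gives

$$\epsilon_5>\frac{15\,CN(N-1)}{32\,\eta^3}. \tag{1}$$

Here $\epsilon_5$ is the quintic loss coefficient, $C$ the crosstalk coefficient, and $\eta$ the amplitude. Their simulations with coupled nonlinear Schrödinger (NLS) equations were stable up to $z=36000$, $21270$, and $5300$ for $N=2$, $3$, and $4$, after which radiative sidebands appeared. Their switching setups turn off the lowest-frequency channels.

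Related studies improved stability by placing the sequences in separate coupled waveguides [5,6]. Peleg and Huynh obtained stabilization and switching with broadband GL gain-loss in arrays with nearest-neighbor interaction, and their simulations with three to five sequences showed no degradation with the number of sequences [7]. Chaotic energy dynamics in arrays was reported recently [8]. All these works combine an amplitude model that neglects radiation with simulations over finite distances. To our knowledge, stability for all $z$ has not been established for the coupled-NLS equations of any of these systems.

In the current paper we establish it for a single waveguide in which all sequences interact. We use the model of Ref. [4] with a parabolic frequency dependence of the linear gain-loss in each channel. Radiation is retained, condition (1) is not needed, and every sequence of on-off patterns can be realized.

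Several ingredients are known. Guiding filters were introduced in Ref. [9]. Kapitula and Sandstede proved spectral stability of a single GL pulse near the NLS limit [10], and the passage from pulses to long-period trains is studied in Ref. [11]. Mean-field coupling between wavetrains with different group velocities was justified over finite times by Pierce and Wayne [12]. The use of passivity for interconnected systems is classical [13], and the logarithmic Lyapunov function used in Ref. [4] goes back to Volterra. The new ingredients are the passivity of the GL soliton and a nonlinear estimate that is uniform in $N$ and $C$.

Section II presents the model and the main result. Section III treats a single sequence, and Section IV treats $N$ sequences and switching. Section V discusses the result and its limitations, and Section VI concludes.

## II. Coupled-NLS model and main result

### A. The propagation model

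The envelopes $\psi_j$, $1\le j\le N$, obey

$$\begin{aligned}
&i\partial_z\psi_j+\partial_t^2\psi_j+2|\psi_j|^2\psi_j+4\sum_{k\ne j}|\psi_k|^2\psi_j
=\tfrac i2 g_j\psi_j+i\mu(\partial_t-i\beta_j)^2\psi_j+i\epsilon_3|\psi_j|^2\psi_j\\
&\quad-i\epsilon_{5j}|\psi_j|^4\psi_j-\epsilon_R\psi_j\partial_t|\psi_j|^2
-\epsilon_R\sum_{k\ne j}\left[\psi_j\partial_t|\psi_k|^2+\psi_k\partial_t(\psi_j\psi_k^*)\right].
\end{aligned}\tag{2}$$

The channel frequencies satisfy $\beta_{j+1}-\beta_j=\Delta\beta>0$. The coefficients $g_j$, $\epsilon_3$, $\epsilon_{5j}$, and $\epsilon_R$ describe linear gain-loss, cubic gain, quintic loss, and Raman response, and $\mu$ is the filter strength. For $\mu=0$ and $\epsilon_{5j}=\epsilon_5$ this is the GL model of Ref. [4].

Some spectral cutoff is natural for a result at all distances. On a continuous-wave background $\psi_k$, the last term gives a weak wave $e^{i\omega t}$ in channel $j$ the growth rate $\epsilon_R(\beta_k-\omega)|\psi_k|^2$, which is unbounded in $\omega$. A related effect makes the periodic NLS equation with Raman response and third-order dispersion ill-posed [14].

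We write $\psi_j=e^{i\beta_jt-i\beta_j^2z}u_j(t-2\beta_jz,z)$ and take $u_j(x,z)$ to be $T$-periodic in $x$. With $u_{jk}(x,z)=u_k(x+2(\beta_j-\beta_k)z,z)$, Eq. (2) becomes

$$\begin{aligned}
\partial_zu_j={}&(i+\mu)u_j''+\left[\tfrac12g_j+(2i+\epsilon_3)|u_j|^2-\epsilon_{5j}|u_j|^4\right]u_j\\
&+\sum_{k\ne j}\left[4i+\epsilon_R(\beta_k-\beta_j)\right]|u_{jk}|^2u_j+R_j,
\end{aligned}\tag{3}$$

where primes denote $\partial_x$ and

$$R_j=i\epsilon_R\Big\{u_j(|u_j|^2)'+\sum_{k\ne j}\big[u_j(|u_{jk}|^2)'+u_{jk}(u_ju_{jk}^*)'\big]\Big\}.$$

The crosstalk coefficient is $C=4\epsilon_R\Delta\beta/T$. We use the real inner product $\langle f,g\rangle=\mathrm{Re}\int f^*g\,dx$ and its norm $\|\cdot\|$.

### B. Choice of the gain-loss and statement of the result

The operating point of a channel is a pair $p=(\eta,\lambda)$, and we set

$$\epsilon_3=\epsilon,\qquad \mu=m\epsilon,\qquad \epsilon_5=\lambda\epsilon/\eta^2 .$$

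Fix $0<m<4/23$ and a closed rectangle $\mathcal P$ of operating points on which $\eta>0$ and

$$\tfrac34(1+3m)<\lambda<\tfrac54(1-m/2). \tag{4}$$

In terms of $\kappa=\epsilon_3/\epsilon_5$, this window tends to $4\eta^2/5<\kappa<4\eta^2/3$ as $m\to0$. For small $m$ it contains the values $\kappa=1.2$, $\eta=1$ used in Ref. [4].

For small $\epsilon$ and large $T$, Section III constructs even $T$-periodic pulse trains $\Phi_p\approx\eta\,\mathrm{sech}(\eta x)$ and numbers $G_p<0$, smooth in $p$, such that $\mathcal N_p(\Phi_p)=0$. Here

$$\mathcal N_p(u)=(i+\mu)u''+\left[\tfrac12G_p-i\eta^2+(2i+\epsilon_3)|u|^2-\epsilon_5|u|^4\right]u .$$

Let $M_p=\|\Phi_p\|^2$ be the energy per period.

A *program* is a set of Lipschitz functions $p_j:[0,\infty)\to\mathcal P$, and $\sigma$ denotes their largest Lipschitz constant. It prescribes $\epsilon_{5j}=\lambda_j\epsilon/\eta_j^2$ and

$$g_j(z)=G_{p_j(z)}-\frac C2\sum_{k=1}^N(k-j)M_{p_k(z)}. \tag{5}$$

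Since $M_p\approx2\eta$, this is the equilibrium condition of the predator-prey model [3,4], with the exact pulse energies in place of the soliton values. No measurement of the field is involved.

We measure the error of the worst channel by

$$d(z)=\max_j\ \inf_{\theta,y}\big\|u_j(\cdot,z)-e^{i\theta}\Phi_{p_j(z)}(\cdot-y)\big\|_{H^1},$$

and we define

$$\vartheta=\frac{\ln N}{\Delta\beta}+N\epsilon_R,\qquad
\mathcal E=(1+CN^2)\vartheta=\frac{(1+CN^2)(\ln N+CNT/4)}{\Delta\beta}. \tag{6}$$

**Theorem.** *For every sufficiently small $\epsilon>0$ and every $T\ge T_0(\epsilon)$ there are constants $c,K,\gamma_0>0$, depending only on $m$, $\mathcal P$, $\epsilon$, and $T$, with the following property. For any $N\ge2$, $\epsilon_R\ge0$, $\Delta\beta>0$, any program, and any $T$-periodic $H^1$ initial data such that $d(0)+\mathcal E+\sigma\le c$, the solution of Eqs. (3) and (5) exists for all $z\ge0$ and satisfies*

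$$d(z)\le K\left[e^{-\gamma_0z}d(0)+\mathcal E+\sigma\right]. \tag{7}$$

For any given $N$ and $C$, the requirement on $\mathcal E$ is met by taking $\Delta\beta$ large. This is the fast-collision limit in which the predator-prey model is derived.

## III. Stability and passivity of a single soliton sequence

### A. Introduction

After the collisions are averaged, the other channels act on a sequence through a real gain $\Gamma(z)$ and a phase rotation. We therefore study how the energy responds to the gain.

Let $\mathcal A$ be the linearization of $\mathcal N_p$ at $\Phi=\Phi_p$, and let $M=\|\Phi\|^2$. The operator acts on the real pair $(\mathrm{Re}\,v,\mathrm{Im}\,v)$. For spectral purposes we complexify the pair and extend $\langle\cdot,\cdot\rangle$ bilinearly. By symmetry, $\mathcal A$ annihilates $i\Phi$ and $\Phi'$. The transfer function from gain to relative energy change is

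$$h(s)=\langle\Phi,(s-\mathcal A)^{-1}\Phi\rangle/M .$$

We prove the following two properties, first on the line and then for period $T$.

**(S)** The only spectrum of $\mathcal A$ in $\mathrm{Re}\,s\ge0$ is the eigenvalue $0$, which has algebraic multiplicity two.

**(P)** $\mathrm{Re}\,h(i\omega)>0$ for all real $\omega$, and $a:=-\langle\Phi,\mathcal A\Phi\rangle/M>0$.

Under (S), $h$ is regular at $0$, because $\Phi$ is orthogonal to $i\Phi$ and $\Phi'$. On the line we may take $\eta=1$, by the scaling $u\mapsto\eta u(\eta x,\eta^2z)$. In Subsections B to D all estimates are uniform in $\lambda$ and in small $\epsilon$.

### B. The pulse

Put $\phi=\mathrm{sech}\,x$, $\rho=\mathrm{sech}(x/4)$, $D=1-\partial_x^2$, $L_-=D-2\phi^2$, and $L_+=D-6\phi^2$. We solve $\mathcal N(\Phi)=0$ and $\langle i\phi,\Phi\rangle=0$ for $(\Phi,G)$, with $\Phi$ even and $\Phi/\rho^2\in H^2$. At $\epsilon=0$ the derivative of this system at $(\phi,0)$ is

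$$(v_1+iv_2,\dot G)\mapsto\big(L_-v_2+\tfrac12\dot G\phi-iL_+v_1,\ \langle\phi,v_2\rangle\big).$$

It is invertible, since on even functions $L_+$ is invertible and $L_-$ has kernel and cokernel spanned by $\phi$. The implicit function theorem gives $\Phi=\phi+O(\epsilon)$ in the weighted space, with smooth dependence on $\epsilon$ and $\lambda$.

For every $u$,

$$\langle u,\mathcal N(u)\rangle=-\mu\|u'\|^2+\tfrac12G\|u\|^2+\epsilon\int\left(|u|^4-\lambda|u|^6\right)dx. \tag{8}$$

The integrals of $\phi^2$, $\phi'^2$, $\phi^4$, and $\phi^6$ are $2$, $2/3$, $4/3$, and $16/15$. Setting $u=\Phi$ therefore gives

$$G=\epsilon G_0+O(\epsilon^2),\qquad G_0=\tfrac23m-\tfrac43+\tfrac{16}{15}\lambda<0,$$

where the sign follows from the upper bound in (4).

Differentiating (8) at $\Phi$ gives $\langle\Phi,\mathcal Av\rangle=\epsilon\langle\Psi,v\rangle$, where $\Psi=\Psi_0+O(\epsilon)$ in $\rho L^2$ and

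$$\Psi_0=(G_0+2m)\phi+4(1-m)\phi^3-6\lambda\phi^5 .$$

Define $H_\epsilon(s)=-s\langle\Psi,(s-\mathcal A)^{-1}\Phi\rangle$. Then

$$h(s)=\frac1s-\frac{\epsilon H_\epsilon(s)}{Ms^2},\qquad
\mathrm{Re}\,h(i\omega)=\frac{\epsilon\,\mathrm{Re}\,H_\epsilon(i\omega)}{M\omega^2}. \tag{9}$$

With $\phi_1=\phi+x\phi'$, we also need the constants

$$A_\infty=-\langle\Psi_0,\phi\rangle=\tfrac{64}{15}\lambda-\tfrac83>0,\qquad
A=-2\langle\Psi_0,\phi_1\rangle=2A_\infty+\tfrac83m>0 .$$

In particular, $a=\epsilon A_\infty/2+O(\epsilon^2)>0$.

### C. The response in the NLS limit

At $\epsilon=0$ the linearization is $\mathcal A_0(v_1,v_2)=(L_-v_2,-L_+v_1)$. We use an operator form of Kaup's eigenfunction expansion [15]. Let

$$Q=-\partial_x^2-1+2\tanh x\,\partial_x,\qquad P=Q+2\phi^2 .$$

Direct differentiation gives

$$L_+P=QD,\quad L_-Q=PD,\quad P^TQ=Q^TP=D^2,\quad P^T\phi^n=\frac{n-1}{n+1}D\phi^n. \tag{10}$$

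Put $U=\mathrm{diag}(P,Q)$, $U^\sharp=\mathrm{diag}(Q^T,P^T)$, and $\mathcal A_f(v_1,v_2)=(Dv_2,-Dv_1)$. Then $\mathcal A_0U=U\mathcal A_f$, and $\Pi_0=I-UD^{-2}U^\sharp$ is a projection onto $\ker U^\sharp$. This kernel is spanned by $i\phi$, $\phi_1$, $\phi'$, and $ix\phi$, and $\mathcal A_0$ is nilpotent on it. Hence

$$(s-\mathcal A_0)^{-1}=(s-\mathcal A_0)^{-1}\Pi_0+UD^{-1}(s-\mathcal A_f)^{-1}D^{-1}U^\sharp \tag{11}$$

outside the set $\{0\}\cup\{i\omega:|\omega|\ge1\}$.

In the components $(v,v^*)$ the free resolvent is diagonal. Up to factors $\mp i$, its kernels are $e^{-r|x-y|}/(2r)$ with $r^2=1\mp is$ and $\mathrm{Re}\,r>0$. The operators $UD^{-1}$ and $D^{-1}U^\sharp$ are bounded on the spaces $\rho^{\pm1}L^2$. Therefore, for $|s|$ bounded above and away from zero,

$$\|\rho(s-\mathcal A_0)^{-1}\rho\|\le K\left(|1+is|^{-1/2}+|1-is|^{-1/2}\right). \tag{12}$$

Since $Q^T\phi=-D\phi$ and $P^T\phi=0$, we have $\phi=2\phi_1-PD^{-1}\phi$. The first component of $(s-\mathcal A_0)^{-1}\phi$ is thus

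$$2\phi_1/s-sP(s^2+D^2)^{-1}D^{-1}\phi .$$

By (10), $P^T\Psi_0=-Df$, where

$$f=4\lambda\phi^5-2(1-m)\phi^3=b_0\phi^3-\tfrac\lambda3(\phi^3)'',\qquad b_0=3\lambda-2+2m>0 .$$

It follows that $H_0(s)=A-s^2\langle f,(s^2+D^2)^{-1}\phi\rangle$. Using $A-\langle f,\phi\rangle=A_\infty$, $D\phi=2\phi^3$, and partial fractions, we obtain

$$H_0(s)=A_\infty+J(\sqrt{1+is})+J(\sqrt{1-is}),\qquad J(r)=\langle f,(r^2-\partial_x^2)^{-1}\phi^3\rangle. \tag{13}$$

For real $r>0$ we have $J(r)>0$, because the Fourier transform of $f$ is $b_0+\lambda k^2/3$ times that of $\phi^3$.

For complex $r$, let $\chi=\phi^3*\phi^3$. This function is even, positive, and decreasing for $x>0$. Inserting the resolvent kernel and integrating by parts gives

$$J(r)=\frac{\pi^2b_0}{8r}-\int_0^\infty e^{-rx}S(x)\,dx,\qquad S(x)=b_0\int_x^\infty\chi+\frac\lambda3\chi'(x).$$

Now $\chi(0)=16/15$. With $F(x)=\int_{-\infty}^x\phi^3$ and the substitution $\phi=\cos\alpha$, we also have

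$$\int_0^\infty x\chi\,dx=\int_{\mathbb R}F\left(\tfrac\pi2-F\right)dx
=\frac14\int_{-\pi/2}^{\pi/2}\frac{\pi^2/4-(\alpha+\sin\alpha\cos\alpha)^2}{\cos\alpha}\,d\alpha
=\tfrac74\zeta(3)-\tfrac76<1 .$$

Hence $\int_0^\infty|S|\le b_0+16\lambda/45$. The lower bound in (4) gives

$$A_\infty-b_0-\tfrac{16}{45}\lambda=\tfrac{41}{45}\lambda-\tfrac23(1+3m)>\tfrac{\lambda}{45}.$$

We arrive at the key inequality

$$A_\infty+\mathrm{Re}\,J(r)\ge\frac\lambda{45}+\frac{\pi^2b_0}8\,\mathrm{Re}\frac1r\qquad(\mathrm{Re}\,r>0). \tag{14}$$

### D. Proof of (S) and (P) on the line

By conjugation symmetry we consider $\mathrm{Re}\,s\ge0$ and $\mathrm{Im}\,s\ge0$. We divide this quadrant into three regions.

*Small $|s|$.* The difference $\mathcal A-\mathcal A_0:H^2\to L^2$ is $O(\epsilon)$ and preserves parity. Thus $\mathcal A$ has two even and two odd eigenvalues in $|s|\le1/2$, and its spectral projection is $\Pi=\Pi_0+O(\epsilon)$. In each parity one eigenvalue is exactly zero.

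For the even pair, put $e=\Pi\phi_1$, so that $\mathcal Ae=s_1e$ modulo $i\Phi$. Pairing with $\Phi$ gives

$$s_1=\epsilon\langle\Psi,e\rangle/\langle\Phi,e\rangle=-\epsilon A/2+O(\epsilon^2).$$

For the odd pair, put $o=\Pi(ix\phi)$, so that $\mathcal Ao=s_2o$ modulo $\Phi'$. Only the dissipative terms contribute to $\langle iu',\mathcal N(u)\rangle$, and at $u=e^{i\beta x}\phi$ their contribution is $\frac43\mu\beta+O(\beta^2)+O(\epsilon^2\beta)$. Hence $\langle i\Phi',\mathcal Ao\rangle=\frac43\mu+O(\epsilon^2)$. Since $\langle i\phi',ix\phi\rangle=-1$, we obtain $s_2=-\frac43\mu+O(\epsilon^2)$. Both $s_1$ and $s_2$ are negative.

Next, $\Pi_0\phi=2\phi_1$ and $\langle\Psi,i\Phi\rangle=0$, so

$$H_\epsilon(s)=[A+O(\epsilon)]\frac{s}{s-s_1}+s\,k_\epsilon(s).$$

The coefficient in brackets is a real constant. The function $k_\epsilon$ is analytic and uniformly bounded in $|s|\le1/2$, and it is real for real $s$. By (9),

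$$\mathrm{Re}\,h(i\omega)=\frac\epsilon M\left[\frac{A+O(\epsilon)}{\omega^2+s_1^2}+O(1)\right].$$

This is positive for $|\omega|\le s_0$, with $s_0>0$ independent of $\epsilon$.

*Large $|s|$.* In the components $(v,v^*)$,

$$s-\mathcal A=\mathrm{diag}(\mu+i,\mu-i)\left[\mathrm{diag}(r_+^2-\partial_x^2,\ r_-^2-\partial_x^2)-\rho W\rho\right],\qquad
r_\pm^2=\frac{s\pm i-G/2}{\mu\pm i}.$$

Here $W=W_0+O(\epsilon)$ is a bounded matrix function. Since $G<0$, we can choose $\mathrm{Re}\,r_\pm>0$. Put

$$\mathcal K=\rho\,\mathrm{diag}\big((r_\pm^2-\partial_x^2)^{-1}\big)\rho,\qquad \|\mathcal K\|\le K(|r_+|^{-1}+|r_-|^{-1}).$$

If $I-\mathcal KW$ is invertible, then $s$ is in the resolvent set. The weighted inverse of the square bracket is then $\mathcal R=(I-\mathcal KW)^{-1}\mathcal K$.

For large $|s|$, the Neumann series gives $\mathcal R=O(|s|^{-1/2})$, and therefore

$$H_\epsilon(s)=-\langle\Psi,\Phi\rangle-\langle\Psi,(s-\mathcal A)^{-1}\mathcal A\Phi\rangle=A_\infty+O(\epsilon)+O(|s|^{-1/2}).$$

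So there is no spectrum, and $\mathrm{Re}\,H_\epsilon>0$, for $|s|\ge s_\infty$, with $s_\infty$ independent of $\epsilon$.

*The region $s_0\le|s|\le s_\infty$.* This region contains the edge of the radiation spectrum. Write $r=r_-$, and note that $|r|^2\ge c\epsilon$ because $G\le-c\epsilon$. Define $\tilde s$ by $1+i\tilde s=r^2$. Then $\tilde s=s+O(\epsilon)$, and $\tilde s$ is in the resolvent set of $\mathcal A_0$.

Let $\mathcal K_0$ and $\mathcal R_0$ denote the operators for $\epsilon=0$ at $\tilde s$. The value of $r_-$ is unchanged. The value of $r_+$ changes by $O(\epsilon)$ and stays away from zero. Thus $\mathcal K-\mathcal K_0=O(\epsilon)$, while $\|\mathcal R_0\|\le K/|r|$ by (12). Since $(I-\mathcal K_0W_0)^{-1}=I+\mathcal R_0W_0$, we can write

$$I-\mathcal KW=(I-\mathcal K_0W_0)(I-\mathcal X),$$

$$\mathcal X=\mathcal R_0(W-W_0)+(I+\mathcal R_0W_0)(\mathcal K-\mathcal K_0)W=O(\epsilon/|r|)=O(\epsilon^{1/2}).$$

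So $s$ is in the resolvent set, which completes the proof of (S). Moreover, $\mathcal R-\mathcal R_0=O(\epsilon/|r|^2)$, and hence $H_\epsilon(s)=H_0(\tilde s)+O(\epsilon/|r|^2)$.

For $s=i\omega$, Eqs. (13) and (14) and $J(\sqrt{1+\omega})>0$ now give

$$\mathrm{Re}\,H_\epsilon(i\omega)\ge\frac\lambda{45}+\frac{\pi^2b_0}{8}\,\mathrm{Re}\frac1r-\frac{K\epsilon}{|r|^2}.$$

If $|r|^2\ge90K\epsilon/\lambda$, the first term dominates the last. Otherwise $|\omega-1|=O(\epsilon)$, so $\arg r^2$ stays away from $\pm\pi$ and $\mathrm{Re}(1/r)\ge c\,\epsilon^{-1/2}$. The second term then dominates the last, which is bounded. This proves (P).

### E. Periodic sequences

We now fix $\epsilon$ and let $p$ range over $\mathcal P$. We use the following observation.

Consider a compact continuous family of injective operators on $H^2(\mathbb R)$. Suppose each is a constant-coefficient second-order elliptic operator with invertible symbol, plus localized multiplication and finite-rank terms. A scalar unknown and a scalar constraint may be appended. Then the periodic versions are invertible for large $T$, with uniformly bounded inverses.

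Indeed, they have index zero. If the bound failed, there would be normalized periodic $v_T$ whose images tend to zero. A local weak limit lies in the kernel of a line operator and so vanishes. The localized terms then tend to zero, and inverting the constant-coefficient part by Fourier series gives $v_T\to0$, a contradiction. The same compactness argument shows that matrix elements of the inverses between localized functions converge uniformly to their values on the line.

Apply this first to the linearization of the system for $(\Phi,G)$ in Subsection B. A cut-off copy of the pulse solves the periodic problem up to $O(e^{-cT})$. The contraction principle gives an exact periodic solution $(\Phi_p,G_p)$ within $O(e^{-cT})$ of it, smooth in $p$.

Next apply it to $s-\mathcal A+E$, where $E$ is the orthogonal projection onto the span of $i\Phi$ and $\Phi'$. Replacing $\mathcal A$ by $\mathcal A-E$ moves the two symmetry eigenvalues to $-1$ and leaves the remaining spectrum and $h$ unchanged. So (S) and (P) persist for large $T$ on any bounded set of $s$ values.

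For large $|s|$ with $\mathrm{Re}\,s\ge0$, the resolvent is $O(1/|s|)$ uniformly in $T$, because $\mu>0$ is fixed. Hence

$$h(s)=s^{-1}-as^{-2}+O(|s|^{-3}) \tag{15}$$

uniformly in $T$, and $a$ converges to its positive value on the line. Thus (S) and (P) hold for all $p\in\mathcal P$ when $T\ge T_0(\epsilon)$. We fix such a $T$.

Let $X=\{\Phi,i\Phi,\Phi'\}^\perp$. Write a perturbation orthogonal to the symmetry modes as $\xi\Phi/2+w$ with $w\in X$. In the variables $Y=(\xi,w)$, the operator $(I-E)\mathcal A$ has the form

$$\mathcal B=\begin{pmatrix}-a&\ell\\ b&\mathcal Z\end{pmatrix},$$

where $b\in X$ and $\ell$ is a bounded functional on $L^2$. By (S), $\mathcal B$ has no spectrum in $\mathrm{Re}\,s\ge0$. With $\mathbf e=(1,0)$, the function $h$ is the first component of $(s-\mathcal B)^{-1}\mathbf e$.

By (P), (15), and the minimum principle, $\mathrm{Re}\,h>0$ in the closed right half-plane. If $\mathcal Zw=sw$ there, then $(s-\mathcal B)(0,w)=-\ell(w)\mathbf e$. This gives $h(s)\ell(w)=0$, and so $w=0$. Since $\mathcal Z$ has compact resolvent, it also has no spectrum in $\mathrm{Re}\,s\ge0$.

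Eliminating $w$ gives

$$1/h(s)=s+\Upsilon(s),\qquad \Upsilon(s)=a-\ell(s-\mathcal Z)^{-1}b .$$

The function $\mathrm{Re}\,\Upsilon(i\omega)=\mathrm{Re}\,h/|h|^2$ is positive and tends to $a$ at infinity, so it has a positive lower bound. The derivative of $\Upsilon$ is bounded in a strip around the imaginary axis. By compactness of $\mathcal P$ and standard semigroup theory [16], there is $\gamma>0$ such that, for all $p$,

$$\mathrm{Re}\,\Upsilon(i\omega-\gamma)\ge2\gamma, \tag{16}$$

$$\|e^{z\mathcal B}\|_{1\to1}+\|e^{z\mathcal Z}\|_{0\to0}\le Ke^{-2\gamma z},\qquad
\|e^{z\mathcal B}\|_{0\to1}\le K(1+z^{-1/2})e^{-2\gamma z}. \tag{17}$$

Here $\|Y\|_n=|\xi|+\|w\|_{H^n}$.

## IV. Transmission stabilization and switching with $N$ sequences

In this section, $K$ and all $O(\cdot)$ constants depend only on $m$, $\mathcal P$, $\epsilon$, and $T$.

System (3) is semilinear parabolic, with a nonlinearity that is locally Lipschitz from $H^1$ to $L^2$. It has a unique local solution, which continues as long as its $H^1$ norm is bounded [16]. By maximal regularity, $u_j''$ and $\partial_zu_j$ are square integrable in $(x,z)$ on bounded intervals, so the calculations below hold for almost every $z$. We assume $d\le1$ and $\mathcal E\le1$.

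### A. Removal of the fast collision terms

Let $\Xi_k$ be the zero-mean primitive in $x$ of $|u_k|^2-\|u_k\|^2/T$. Define

$$\Theta_j=\sum_{k\ne j}c_{jk}\,\Xi_k\big(x+2(\beta_j-\beta_k)z,z\big),\qquad
c_{jk}=\frac{4i+\epsilon_R(\beta_k-\beta_j)}{2(\beta_j-\beta_k)}=\frac{2i}{(j-k)\Delta\beta}-\frac{\epsilon_R}2 .$$

Then $\sum_k|c_{jk}|\le K\vartheta$, and so $\|\Theta_j\|_{H^2}\le K\vartheta$. Also $\|R_j\|\le KN\epsilon_R\le K\vartheta$.

The Kerr terms drop out of the equation for $|u_k|^2$, and $u_k^*u_k''=(u_k^*u_k')'-|u_k'|^2$. Therefore $\partial_z|u_k|^2$ is the derivative of a function of $L^2$ norm $O(1)$, plus a function of $L^1$ norm $O(1+CN^2)$. It follows that $\|\partial_z\Xi_k\|\le K(1+CN^2)$, and

$$\partial_z\Theta_j=\sum_{k\ne j}\left[4i+\epsilon_R(\beta_k-\beta_j)\right]\left(|u_{jk}|^2-\|u_k\|^2/T\right)+O_{L^2}(\mathcal E).$$

Set $v_j=e^{-\Theta_j}u_j$. The oscillating part of the sum in (3) cancels. The terms containing $\Theta_j'$ and $\Theta_j''$, and the changes in the local nonlinearity, are $O(\vartheta)$ in $L^2$. Replacing $\|u_k\|^2$ by $\|v_k\|^2$ in the mean Raman gain costs $O(CN^2\vartheta)$. Using (5), we obtain

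$$\partial_zv_j=\mathcal N_{p_j(z)}(v_j)+\left(\tfrac12\Gamma_j+i\alpha_j\right)v_j+O_{L^2}(\mathcal E), \tag{18}$$

$$\Gamma_j=\frac C2\sum_k(k-j)\left[\|v_k\|^2-M_k(z)\right], \tag{19}$$

where $M_k(z)=M_{p_k(z)}$ and $\alpha_j(z)$ is real. Both $\Gamma_j$ and $\alpha_j$ may be large.

### B. Energy and shape variables

Consider an interval of length $Z\ge1$, and shift its starting point to $z=0$. Suppose that $d\le\delta$ on an initial part of the interval, and that $\delta$, $\mathcal E$, and $Z\sigma$ are below a small constant independent of $Z$. Put

$$\delta_1=\delta^2+\mathcal E+Z\sigma,\qquad B(z)=e^{-\gamma z}d(0)+\delta_1 .$$

We freeze $\Phi$, $M$, $X$, and $\mathcal B$ at $p_j(0)$. The rescaled field $\tilde v_j=[M_j(0)/M_j(z)]^{1/2}v_j$ obeys (18) with $\mathcal N_{p_j(0)}$, the same $\Gamma_j$, and an error $O(\delta_1)$.

We drop the index $j$ for the moment. Near the orbit of $\Phi$, the implicit function theorem gives the representation

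$$\tilde v=\varrho\,e^{i\theta}(\Phi+w)(x-y),\qquad w\in X,\qquad \varrho^2=\frac{e^\xi}{1+\|w\|^2/M}.$$

Thus $\|v_j\|^2=M_j(z)e^{\xi_j}$. The norm $\|Y\|_1$ of $Y=(\xi,w)$ is comparable to the $H^1$ distance of $\tilde v$ from the orbit.

Let dots denote $d/dz$, and put $\nu_1=\dot\varrho/\varrho-\Gamma/2$, $\nu_2=\dot\theta-\alpha$, and $\nu_3=\dot y$. Substitution gives

$$\dot w+(\nu_1+i\nu_2)(\Phi+w)-\nu_3(\Phi'+w')=\mathcal A(\xi\Phi/2+w)+O_{L^2}(\delta_1).$$

The remainder contains no second derivative of $w$, because that term of $\mathcal N$ is linear.

Projecting on the orthogonal vectors $\Phi$, $i\Phi$, and $\Phi'$ gives $\nu_n=O(\|Y\|_1+\delta_1)$, and then $2\nu_1=-a\xi+\ell(w)+O(\delta_1)$. Projecting on $X$ gives $\dot w=b\xi+\mathcal Zw+O(\delta_1)$. This implies $\langle w,\dot w\rangle=O(\delta_1)$, and so $\dot\xi=2\dot\varrho/\varrho+O(\delta_1)$. Altogether,

$$\dot Y_j=\mathcal B_jY_j+\Gamma_j\mathbf e+q_j,\qquad \|q_j\|_0\le K\delta_1. \tag{20}$$

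The phase $\alpha_j$ has disappeared, and $\Gamma_j$ enters only the equation for $\xi_j$.

### C. Estimates independent of $N$ and $C$

*Mean-square estimate.* Define the following smooth function of $\xi_j$:

$$\zeta_j=\mathrm{sgn}(\xi_j)\left[2\frac{M_j(z)}{M_j(0)}\left(e^{\xi_j}-1-\xi_j\right)\right]^{1/2}=\xi_j+O(\delta_1).$$

By (20),

$$\dot\zeta_j=\frac{\partial\zeta_j}{\partial\xi_j}\Gamma_j-a_j\zeta_j+\ell_j(w_j)+O(\delta_1).$$

The antisymmetry of $k-j$ in (19) gives the exact cancellation

$$\sum_jM_j(0)\,\zeta_j\frac{\partial\zeta_j}{\partial\xi_j}\Gamma_j=\sum_jM_j(z)\left(e^{\xi_j}-1\right)\Gamma_j=0. \tag{21}$$

Duhamel's formula and (17) give

$$\ell_j(w_j)=\int_0^z\ell_je^{(z-z')\mathcal Z_j}b_j\,\zeta_j(z')\,dz'+O\big(e^{-2\gamma z}d(0)+\delta_1\big).$$

Let $\hat\zeta_j=e^{\gamma z}\zeta_j$. Multiply the equation for $\zeta_j$ by $M_j(0)e^{2\gamma z}\zeta_j$, sum over $j$, and integrate from $0$ to $z$. The crosstalk vanishes by (21). The term with $a_j$ and the convolution together form a causal operator on $\hat\zeta_j$, with symbol $\Upsilon_j(i\omega-\gamma)$. We extend $\hat\zeta_j$ by zero outside $[0,z]$ and apply Plancherel's theorem and (16). The result is

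$$\sum_jM_j(0)\left[\tfrac12\hat\zeta_j^2(z)+\gamma\int_0^z\hat\zeta_j^2\right]
\le KNB^2(0)+K\sum_j\int_0^z|\hat\zeta_j|\left[e^{-\gamma z'}d(0)+e^{\gamma z'}\delta_1\right]dz'.$$

Let rms denote the root mean square over $j$. Young's inequality gives $\mathrm{rms}\,\zeta_j\le KB(z)$. Duhamel's formula for $w_j$ and Minkowski's inequality then give

$$\mathrm{rms}\,\|Y_j(z)\|_0\le KB(z). \tag{22}$$

*Estimate for every channel.* Bounding a single channel directly by (22) would lose a factor $\sqrt N$. To avoid this, define

$$I_j(z)=\int_0^ze^{-2\gamma(z-z')}\Gamma_j(z')\,dz'.$$

Insert $\Gamma_j=\dot\xi_j+a_j\xi_j-\ell_j(w_j)+O(\delta_1)$ and integrate the first term by parts. Then (22) gives $\mathrm{rms}\,I_j\le KB(z)$.

By (19), $I_j$ is an affine function of $j$. The centered index $j-(N+1)/2$ has maximum at most $\sqrt3$ times its rms value. Hence

$$\max_j|I_j|\le2\,\mathrm{rms}\,I_j\le KB(z).$$

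The variable $\tilde Y_j=Y_j-I_j\mathbf e$ satisfies

$$\frac{d\tilde Y_j}{dz}=\mathcal B_j\tilde Y_j+I_j(\mathcal B_j+2\gamma)\mathbf e+q_j ,$$

which no longer contains $\Gamma_j$. By (17), $\|Y_j(z)\|_1\le KB(z)$ for every $j$. Returning to $u_j$ and to the moving operating points costs $O(\vartheta+Z\sigma)$. We conclude that

$$d(z)\le K_1\left[e^{-\gamma z}d(0)+\delta^2+\mathcal E+Z\sigma\right], \tag{23}$$

where $K_1\ge1$ is independent of $N$, $C$, $\Delta\beta$, and $Z$.

### D. Transmission stabilization

Choose $Z\ge1$ such that $K_1e^{-\gamma Z}\le1/4$. Let $\delta_*=d(0)+\mathcal E+Z\sigma$ and $\delta=2K_1\delta_*$. For small $\delta_*$ we have $K_1\delta^2\le\delta_*/4$, and the right side of (23) is then strictly smaller than $\delta$.

By continuity, the solution exists and satisfies $d<\delta$ on all of $[0,Z]$. At the endpoint,

$$d(Z)\le\tfrac12d(0)+(K_1+1)(\mathcal E+Z\sigma).$$

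If $c$ is small enough, the argument can be repeated on each successive interval, and it gives

$$d(nZ)\le2^{-n}d(0)+2(K_1+1)(\mathcal E+Z\sigma).$$

Together with the bound $d<\delta$ inside each interval, this proves (7) with $\gamma_0=(\ln2)/Z$. ∎

### E. Switching of arbitrary sets of sequences

As in Ref. [4], a channel is on if its peak amplitude exceeds a decision level $\eta_{th}$, and off otherwise. Choose $p_{\rm on},p_{\rm off}\in\mathcal P$ with $0<\eta_{\rm off}<\eta_{th}<\eta_{\rm on}$. For small $\epsilon$ and large $T$, the peaks of the corresponding pulses lie strictly on opposite sides of $\eta_{th}$.

**Corollary.** *There are $c'>0$ and $Z_s<\infty$, independent of $N$, $C$, and $\Delta\beta$, such that the following holds whenever $d(0)+\mathcal E\le c'$. Any finite or infinite sequence of patterns in $\{\mathrm{on},\mathrm{off}\}^N$ is realized without error, with a transition of length $Z_s$ between consecutive patterns and arbitrary holding distances.*

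To prove this, move each switched channel along a fixed smooth path in $\mathcal P$ between $p_{\rm on}$ and $p_{\rm off}$ over the distance $Z_s$, and use (5). Then $\sigma\le K/Z_s$. Since the $H^1$ norm controls the maximum norm, (7) keeps every peak error below the decision margin for all $z$, once $c'$ and $1/Z_s$ are small. ∎

Two choices of path are useful.

1. Along $\lambda\propto\eta^2$, the coefficient $\epsilon_5$ is constant and common to all channels, so only the linear gains change. Condition (4) allows any ratio $\eta_{\rm on}^2/\eta_{\rm off}^2<5(1-m/2)/[3(1+3m)]$.
2. Along constant $\lambda$, the narrowband quintic loss of the switched channel is also adjusted. Any prescribed finite on-off ratio is then possible.

In both cases the off channels remain soliton sequences, so they can be turned on again without a separate cubic-loss span.

## V. Discussion

Condition (1) ensures stability of the empty waveguide, where a weak wave experiences the gain $g_j$. In the operating waveguide, radiation near a channel's frequency undergoes the same mean Raman exchange as that channel's solitons. It therefore experiences the gain $G_p<0$, which does not depend on $N$. For equal operating points, (5) gives

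$$g_N=G_p+\tfrac14CM_pN(N-1).$$

This can be positive and arbitrarily large within the range of the theorem. Stability of the empty waveguide is thus unnecessary for stable transmission.

Negativity of $G_p$ alone would not complete the argument. The crosstalk produces collective energy oscillations with frequency of order $CN^2$. Once this frequency reaches $\eta^2$, the oscillations can resonate with the radiation spectrum, an effect absent from the predator-prey model. Property (P) shows that the sequences remain damped at every such frequency.

The difference between (1) and (6) has a simple physical meaning. For pulse width $\tau_0$, Raman time $\tau_R$, and channel spacing $\Delta\nu$, the scalings of Ref. [4] give $\epsilon_R=2\tau_R/\tau_0$ and $\Delta\beta=2\pi\tau_0\Delta\nu$. Thus $C=16\pi\tau_R\Delta\nu/T$ does not depend on $\tau_0$. Condition (1) then caps $N$ for a given material, channel grid, duty cycle, and dimensionless gain-loss. In contrast, $\mathcal E\propto1/\tau_0$, so every $N$ is admissible in model (2) with sufficiently long pulses.

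The result has the following limitations.

- It requires the filter, $\mu>0$, and its $\kappa$ window ends at $4\eta^2/3$ rather than at the value $8\eta^2/5$ of the predator-prey model.
- It is local in the initial error and concerns perturbations with the period of the sequences. Random bit patterns and noise are not covered.
- If $\epsilon_R$ and $\Delta\beta$ are both held fixed, (6) still limits $N$, since $\mathcal E\ge4\epsilon_RN^2\ln N/T$.
- The constants are not evaluated, so we make no claim about the specific parameter values simulated in Ref. [4].
- Equation (2) uses the triangular approximation for the Raman gain, which enters the proof through the affine dependence of $\Gamma_j$ on $j$.

## VI. Conclusions

We proved that $N$ colliding periodic soliton sequences in a single filtered waveguide can be stabilized over unlimited distances, for every $N$ and every crosstalk strength, when the collisions are sufficiently fast. The proof applies to the coupled-NLS equations themselves, and the required collision speed has the explicit dependence on $N$ and $C$ given in (6). All $2^N$ transmission patterns are accessible in any order, with a switching distance and an error tolerance independent of $N$. These properties follow from the passivity of the GL soliton and the antisymmetry of Raman crosstalk, and they require no increase of the quintic loss with the number of channels.
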